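\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{Th}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{Remark}[subsection]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\LL}{\mathbf{L}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\rk}{rk}

\begin{document}

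\title[Finite groups acting on Severi--Brauer surfaces over $\mathbb{Q}$]{Finite groups acting on Severi--Brauer surfaces over the rational numbers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Vikulova says that for a non-trivial Severi--Brauer surface $V$ over $\Q$ the finite subgroups of $\Bir(V)$ are, up to isomorphism, the subgroups of $(\Z/3\Z)^2$, and those of $\Aut(V)$ are the subgroups of $\Z/3\Z$. We give a short proof which assumes no earlier classification of such subgroups. The action of $(\Z/3\Z)^2$ is given by an explicit formula, valid over every field of characteristic other than $3$.
\end{abstract}

\maketitle

\section{Introduction}

Finite groups of birational transformations of the complex projective plane form a long list, see~\cite{DI}. The list becomes much shorter when the plane is replaced by a twisted form without rational points.

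\begin{definition}
A \textit{Severi--Brauer surface} over a field $\FF$ is a variety $V$ over $\FF$ that becomes isomorphic to $\PP^2$ over an algebraic closure of $\FF$. It is \textit{non-trivial} if $V\not\simeq\PP^2_{\FF}$.
\end{definition}

C.~Shramov determined which finite groups act birationally on non-trivial Severi--Brauer surfaces in characteristic zero~\cite{ShramovBir,ShramovFin}. He deduced that over $\Q$ all of them embed into $(\Z/3\Z)^3$, see \cite[Corollary~1.4]{ShramovFin}. Starting from this bound, A.~Vikulova found the exact answer.

\begin{Th}[{\cite[Theorem 1.3]{Vikulova}}]\label{th:main}
For every non-trivial Severi--Brauer surface $V$ over~$\Q$ and every finite group $G$ the following holds.
\begin{enumerate}
\item[\rm (i)] $G$ embeds into $\Bir(V)$ if and only if it embeds into $(\Z/3\Z)^2$.
\item[\rm (ii)] $G$ embeds into $\Aut(V)$ if and only if it embeds into $\Z/3\Z$.
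\end{enumerate}
\end{Th}

Our purpose is to give a short proof of Theorem~\ref{th:main}. Shramov's bound is not assumed, so it is reproved as well. The existence part of~(i) comes from a statement about more general fields.

\begin{Prop}\label{prop:existence}
If $\FF$ is any field with $\operatorname{char}\FF\neq 3$, then for each Severi--Brauer surface $V$ over $\FF$ the group $\Bir(V)$ contains $(\Z/3\Z)^2\times\mu_3(\FF)$, where $\mu_3(\FF)$ is the group of cube roots of unity in $\FF$.
\end{Prop}

\begin{Remark}
For perfect fields of characteristic other than $2$ and $3$ this is contained in \cite[Proposition~1.5]{Vikulova}. That proposition also includes non-existence statements over such fields. We do not need them and do not reprove them in that generality.
\end{Remark}

Let us compare the proof with the earlier one. In~\cite{Vikulova} the group $(\Z/3\Z)^2$ is found on a cubic surface obtained by blowing up $V$. The construction uses the rationality of a quotient of $V$, a characterization of the Fermat cubic, conjugacy classes and centralizers in the Weyl group $W(\mathrm{E}_6)$, and Galois descent. We keep the idea of passing to a cubic surface, but we write down its equation. If $V$ corresponds to the cyclic algebra $(\LL/\FF,\sigma,a)$, the surface is
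$$
a\Nm(u)=\Nm(v),\qquad u,v\in\LL,\quad \Tr(u)=\Tr(v)=0.
$$
The map $[u:v]\mapsto u/v$ shows that it is birational to $V$, and $(\Z/3\Z)^2$ acts by applying powers of $\sigma$ to $u$ and to $v$ independently.

For the upper bound we start, as in~\cite{ShramovBir}, from an equivariant minimal model, which is a del Pezzo surface of degree $3$, $6$ or $9$. From there the route of \cite{ShramovBir,ShramovFin} goes through the classification of birational models of $V$, fixed loci of automorphisms of cubic surfaces, the group $W(\mathrm{E}_6)$, and the classification of finite subgroups of $\Aut(V)$. We use none of these. A single averaging argument in the Brauer group excludes all primes other than $3$, and $3$-groups are bounded by two trace computations.

Among more recent results, A.~Sonina~\cite{Sonina} carried the method of~\cite{ShramovBir} over to positive characteristic. R.~Serova and A.~Vikulova~\cite{SerovaVikulova} extended assertion~(ii) to Severi--Brauer varieties of odd prime degree.

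Section~\ref{sec:prelim} lists the general theorems we rely on. Section~\ref{sec:SB} treats automorphisms of Severi--Brauer surfaces and their description by a norm equation. Proposition~\ref{prop:existence} is proved in Section~\ref{sec:cubic}, and the upper bound in Section~\ref{sec:3groups}. Section~\ref{sec:proof} puts the pieces together.

\textbf{Notation.} We write $\overline{\FF}$ for an algebraic closure of $\FF$, and $X_{\KK}$ for the base change of $X$ to an extension $\KK$ of $\FF$. Maps are defined over the base field unless we say otherwise. The letter $\omega$ stands for a primitive cube root of unity in $\overline{\FF}$.

\section{Preliminaries}\label{sec:prelim}

Throughout this section $\FF$ has characteristic zero and varieties are geometrically irreducible. We need three classical theorems.

\begin{Th}[{Lang--Nishimura, see \cite[Proposition IV.6.2]{Kollar}}]\label{th:LN}
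Let $X$ and $Y$ be birational smooth projective varieties over $\FF$. For every extension $\KK$ of $\FF$, the set $X(\KK)$ is empty exactly when $Y(\KK)$ is.
\end{Th}

\begin{Th}[{Manin--Iskovskikh, see \cite[Theorem 1G]{Iskovskikh} and \cite[Lemma 14.1.1]{Prokhorov}}]\label{th:MMP}
Let $Y$ be a geometrically rational surface over $\FF$, and let $G\subset\Bir(Y)$ be finite. Then $G$ acts faithfully by automorphisms on a smooth projective surface $X$ birational to~$Y$, which is either a conic bundle over a smooth conic, or a del Pezzo surface with $\rk\Pic(X)^G=1$.
\end{Th}

The degree $d=K_X^2$ of a del Pezzo surface $X$ satisfies $1\leqslant d\leqslant 9$. If $d=9$, then $X$ is a Severi--Brauer surface. If $d=6$, the $(-1)$-curves on $X_{\overline{\FF}}$ form a hexagon. If $d=3$, then $|-K_X|$ embeds $X$ into $\PP^3$. See \cite[Chapter~IV]{Manin} for these facts.

\begin{Th}[{see \cite[\S5.4]{GS}}]\label{th:Br}
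For a smooth projective variety $X$ over $\FF$ there is an exact sequence
$$
0\longrightarrow\Pic(X)\longrightarrow\Pic(X_{\overline{\FF}})^{\Gal(\overline{\FF}/\FF)}\stackrel{\delta}{\longrightarrow}\Br(\FF)\longrightarrow\Br(\FF(X)).
$$
The map $\delta$ is natural in $X$. In particular, $\delta(g^*D)=\delta(D)$ for all $g\in\Aut(X)$.
\end{Th}

The next lemma is a small case of Minkowski's bound. We recall the proof by Schur's trace method, cf.~\cite{Serre}.

\begin{Lemma}\label{lemma:GL4}
Every finite $3$-subgroup $G\subset\GL_4(\Q)$ embeds into $(\Z/3\Z)^2$.
\end{Lemma}

\begin{proof}
The ninth cyclotomic polynomial has degree $6$, so $G$ has no elements of order~$9$. Hence each $g\neq 1$ has order $3$, with eigenvalues $1,1,\omega,\omega^2$ or $\omega,\omega,\omega^2,\omega^2$. Its trace $\chi(g)$ is $1$ or $-2$. Since $\chi(1)=4$, we get
$$
\sum_{g\in G}(\chi(g)-1)(\chi(g)+2)=18.
$$
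The function $(\chi-1)(\chi+2)$ is an integral combination of characters, so the sum is divisible by $|G|$. Thus $|G|$ divides $9$, and $G\not\simeq\Z/9\Z$.
\end{proof}

\section{Severi--Brauer surfaces}\label{sec:SB}

We use the standard dictionary between Severi--Brauer surfaces and algebras, see \cite[Chapters~4 and~5]{GS}. A Severi--Brauer surface $V$ over $\FF$ is the variety of three-dimensional left ideals in a central simple algebra $A$ of dimension $9$, and $\Aut(V)\simeq A^*/\FF^*$. It has a point over an extension $\KK$ if and only if $\KK$ splits $A$. In particular, $\FF(V)$ splits $A$, and $V$ is non-trivial if and only if $V(\FF)=\varnothing$. In the non-trivial case $A$ is a division algebra, its class $[A]\in\Br(\FF)$ has order $3$, and every finite extension splitting $A$ has degree divisible by~$3$.

By Wedderburn's theorem \cite[Theorem~19.2]{KMRT} the algebra $A$ is cyclic:
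\begin{equation}\label{eq:cyclic}
A=\LL\oplus\LL\alpha\oplus\LL\alpha^2,\qquad \alpha^3=a\in\FF^*,\qquad \alpha\lambda=\sigma(\lambda)\alpha\ \text{ for }\lambda\in\LL.
\end{equation}
If $V$ is non-trivial, $\LL$ is a cyclic cubic extension of $\FF$ and $\sigma$ generates its Galois group. If $V\simeq\PP^2$, we take $\LL=\FF^3$ with the cyclic shift $\sigma$, and $a=1$. We regard $\LL$ as a three-dimensional affine space over $\FF$. Over $\overline{\FF}$ it becomes the algebra $\overline{\FF}^3$, where $\sigma$ shifts the coordinates cyclically, and the norm $\Nm$ and the trace $\Tr$ are their product and their sum.

\begin{Lemma}\label{lemma:3group}
Let $V$ be a non-trivial Severi--Brauer surface over a field $\FF$ of characteristic zero. A finite $3$-subgroup $G\subset\Aut(V)$ is isomorphic to $(\Z/3\Z)^r$ with $r\leqslant 2$. If $r=2$, then $\omega\in\FF$.
\end{Lemma}

\begin{proof}
An element $x\in A\setminus\FF$ generates a subfield whose degree divides $9$. This degree is $3$, because $A$ is not commutative. If the class of $x$ in $A^*/\FF^*$ has order~$3$, say $x^3=c\in\FF^*$, then $T^3-c$ is therefore irreducible and is the reduced characteristic polynomial of $x$. So the reduced trace and the reduced norm satisfy
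\begin{equation}\label{eq:trd}
\Trd(x)=0,\qquad \Nrd(x)=c\notin(\FF^*)^3.
\end{equation}
Hence the kernel of the homomorphism $G\to\FF^*/(\FF^*)^3$ induced by $\Nrd$ has no elements of order $3$. It is thus trivial, and $G\simeq(\Z/3\Z)^r$.

Choose a lift $x_g\in A^*$ of every $g\in G$. By~\eqref{eq:trd} we have $\Trd(x_gx_h^{-1})=0$ for $g\neq h$, while $\Trd(1)=3$. So the $x_g$ are linearly independent, and $|G|\leqslant 9$. If $|G|=9$, they span $A$, and hence two of them have a commutator $\varepsilon\neq 1$. As $G$ is abelian, $\varepsilon$ lies in $\FF^*$, and then $\varepsilon^3=\Nrd(\varepsilon)=1$.
\end{proof}

\begin{Cor}\label{cor:aut}
If $V$ is a non-trivial Severi--Brauer surface over $\Q$, then every finite subgroup of $\Aut(V)$ has order $1$ or $3$.
\end{Cor}

\begin{proof}
Suppose that $x\in A^*$ and $x^n=c\in\Q^*$ for some $n\geqslant 1$. Then $y=x^3/\Nrd(x)$ satisfies $y^n=c^3/c^3=1$. The field $\Q(x)$ has odd degree, so it embeds into $\mathbb{R}$. Hence $y=\pm1$ and $x^3\in\Q^*$. Thus every finite subgroup of $A^*/\Q^*$ is a $3$-group, and Lemma~\ref{lemma:3group} applies.
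\end{proof}

\begin{Remark}
The commutator step in Lemma~\ref{lemma:3group} follows \cite[Section~3]{Vikulova}. For the bound $|G|\leqslant\dim A$ over fields containing all roots of unity see~\cite{ShramovVologodsky}, and for the determinant homomorphism on $\Aut(V)$ compare~\cite{Kurz}.
\end{Remark}

The following birational model of $V$ is classical (cf.~\cite{Amitsur} and \cite[\S4.1]{BSY}). We include a proof for completeness.

\begin{Lemma}\label{lemma:norm}
The Severi--Brauer surface $V$ of the algebra~\eqref{eq:cyclic} is birational to the surface $U$ given in the affine space $\LL$ by the equation $a\Nm(t)=1$.
\end{Lemma}

\begin{proof}
Let $t$ be a point of $U$ with values in a commutative $\FF$-algebra, to which we extend scalars. Then $(t\alpha)^3=\Nm(t)a=1$, so the element
$$
e_t=1+t\alpha+(t\alpha)^2
$$
satisfies $t\alpha e_t=e_t$, that is, $\alpha e_t=t^{-1}e_t$. Therefore $\LL e_t$ is a left ideal. It projects isomorphically onto the first summand of~\eqref{eq:cyclic}. So $t\mapsto\LL e_t$ is a morphism from $U$ to the open subset of $V$ formed by the ideals with this property. Such an ideal contains a unique element of the form $1+t\alpha+t'\alpha^2$, and its coefficient $t$ depends regularly on the ideal. This recovers $t$ from $\LL e_t$, so $U\to V$ is an immersion. Over~$\overline{\FF}$ the equation of $U$ reads $at_1t_2t_3=1$. Thus $U$ and $V$ are both integral surfaces, and the immersion is birational.
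\end{proof}

\section{Cubic surfaces}\label{sec:cubic}

Here $\FF$ is any field with $\operatorname{char}\FF\neq3$, and $V$ is the Severi--Brauer surface of the algebra~\eqref{eq:cyclic}. Let $\LL_0\subset\LL$ be the two-dimensional subspace of elements of trace zero. Put
$$
S=\{[u:v]\mid a\Nm(u)=\Nm(v)\}\subset\PP(\LL_0\oplus\LL_0)\simeq\PP^3.
$$

\begin{Lemma}\label{lemma:cubic}
The cubic surface $S$ is smooth and birational to $V$.
\end{Lemma}

\begin{proof}
Over $\overline{\FF}$ the equation of $S$ is $au_1u_2(u_1+u_2)=v_1v_2(v_1+v_2)$. Since $3\neq0$ in $\FF$, the partial derivatives $u_2(2u_1+u_2)$ and $u_1(u_1+2u_2)$ vanish together only at $u=0$, and likewise for $v$. So $S$ is smooth, and hence geometrically irreducible.

By Lemma~\ref{lemma:norm} it suffices to show that
$$
\phi\colon S\dashrightarrow U,\qquad [u:v]\mapsto u/v
$$
is birational. Let $t$ lie in the dense open subset of $U$ where $t_1,t_2,t_3$ are distinct. There $w=\sigma(t)-\sigma^2(t)$ is invertible. We have $\Tr(w)=0$, and also $\Tr(tw)=0$, because $\sigma$ takes $t\sigma^2(t)$ to $t\sigma(t)$. So $\psi(t)=[tw:w]$ is a point of $S$ with $\phi(\psi(t))=t$.

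Conversely, let $[u:v]\in S$ with $v$ invertible and $u/v=t$. Then $\Tr(v)=\Tr(tv)=0$. These two linear equations in $v_1,v_2,v_3$ are independent, so $v$ is proportional to $w$, and $[u:v]=\psi(t)$. Hence $\psi$ is inverse to $\phi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:existence}]
The group $(\Z/3\Z)^2\times\mu_3(\FF)$ acts on $S$ by
$$
(i,j,\varepsilon)\colon[u:v]\mapsto[\varepsilon\sigma^i(u):\sigma^j(v)].
$$
The surface $S$ is irreducible and lies in no plane, so an element acting trivially on it is a scalar on $\LL_0\oplus\LL_0$. The eigenvalues of $\sigma$ on $\LL_0$ are $\omega$ and $\omega^2$. This forces $i=j=0$, and then $\varepsilon=1$. The action is thus faithful, and Lemma~\ref{lemma:cubic} transfers it to $V$.
\end{proof}

\begin{Remark}
Like the surface used in~\cite{Vikulova}, the cubic $S$ is a form of the Fermat cubic. When $\omega\in\FF$, explicit smooth cubics birational to Severi--Brauer surfaces appear in \cite[Section~3]{ShramovCubic} and \cite[Section~4]{BSY}.
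\end{Remark}

\section{3-groups of birational automorphisms}\label{sec:3groups}

From now on $V$ is a non-trivial Severi--Brauer surface over $\Q$, with division algebra~$A$. The first step is the same as in~\cite{ShramovBir}.

\begin{Lemma}[{cf.~\cite[Corollary 2.4]{ShramovBir}}]\label{lemma:model}
A finite group $G\subset\Bir(V)$ acts faithfully on a del Pezzo surface $X$ birational to $V$ with $\rk\Pic(X)^G=1$ and $K_X^2\in\{3,6,9\}$. The degree of every closed point of $X$ is divisible by $3$.
\end{Lemma}

\begin{proof}
Take $X$ from Theorem~\ref{th:MMP}. By Theorem~\ref{th:LN} the residue field of any closed point of $X$ splits $A$, so its degree is divisible by $3$. Every conic has a point of degree at most $2$, so a conic bundle over a conic has a point of degree dividing $4$. Hence $X$ is a del Pezzo surface with $\rk\Pic(X)^G=1$. Finally, $K_X^2$ is the degree of a zero-cycle on $X$, and is therefore divisible by $3$.
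\end{proof}

Next we use the map $\delta$ of Theorem~\ref{th:Br}. Its image is the birational invariant going back to Amitsur~\cite{Amitsur}.

\begin{Lemma}\label{lemma:primes}
Every finite subgroup of $\Bir(V)$ is a $3$-group.
\end{Lemma}

\begin{proof}
Otherwise $\Bir(V)$ has a subgroup $G$ of prime order $p\neq3$. Let $X$ be given by Lemma~\ref{lemma:model} for this $G$, and consider the lattice $M=\Pic(X_{\overline{\Q}})^{\Gal(\overline{\Q}/\Q)}$. The quotient $M/\Pic(X)$ embeds into the torsion group $\Br(\Q)$. So $M^G$ has the same rank as $\Pic(X)^G$, and $M^G=\Z H$ for some class $H$.

The field $\Q(X)\simeq\Q(V)$ splits $A$, hence $[A]=\delta(D)$ for some $D\in M$. The class $\sum_{g\in G}g^*D$ is a multiple of $H$, and $\delta$ sends it to $p[A]$, an element of order $3$. Thus the order of $\delta(H)$ is divisible by $3$.

Write $K_X=mH$. Since $K_X\in\Pic(X)$, we have $m\delta(H)=0$, so $3$ divides $m$. Then $9$ divides $K_X^2=m^2H^2$. Therefore $X$ is a Severi--Brauer surface, and it is non-trivial because $X(\Q)=\varnothing$. It has an automorphism of order $p$, contrary to Corollary~\ref{cor:aut}.
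\end{proof}

\begin{Lemma}\label{lemma:bound}
Every finite $3$-subgroup $G\subset\Bir(V)$ embeds into $(\Z/3\Z)^2$.
\end{Lemma}

\begin{proof}
Let $X$ be given by Lemma~\ref{lemma:model}. If $K_X^2=9$, apply Corollary~\ref{cor:aut}.

If $K_X^2=3$, then $-K_X$ is very ample, so $G$ acts faithfully on $H^0(X,-K_X)\simeq\Q^4$ (as in \cite[Lemma~4.1]{Vikulova}). Apply Lemma~\ref{lemma:GL4}.

If $K_X^2=6$, the hexagon of $(-1)$-curves contains exactly two triples of pairwise disjoint curves. Both are $G$-invariant, since $|G|$ is odd, and both are defined over a field $\KK$ with $[\KK:\Q]\leqslant2$. Contracting one triple on $X_{\KK}$ gives a Severi--Brauer surface $W$ over $\KK$ with a faithful action of $G$. By Lemma~\ref{lemma:model} we have $X(\KK)=\varnothing$, so $W$ is non-trivial by Theorem~\ref{th:LN}. Apply Lemma~\ref{lemma:3group} to $W$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

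\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemmas~\ref{lemma:primes} and~\ref{lemma:bound}, every finite subgroup of $\Bir(V)$ embeds into $(\Z/3\Z)^2$. By Proposition~\ref{prop:existence}, the group $(\Z/3\Z)^2$ itself embeds into $\Bir(V)$. This proves~(i).

By Corollary~\ref{cor:aut}, every finite subgroup of $\Aut(V)$ embeds into $\Z/3\Z$. The class of the element $\alpha$ from~\eqref{eq:cyclic} has order $3$ in $A^*/\Q^*\simeq\Aut(V)$. This proves~(ii).
\end{proof}

\end{document}
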